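\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title{\textsf{A short proof that subset ranks and basis activities are valuations.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ardila, Fink and Rinc\'on that subset ranks and basis activities are valuations for matroid polytope subdivisions, by reading both off from the maxima of affine functions on the matroid polytope.
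\end{abstract}

\section{\textsf{Introduction.}}

Many questions about a matroid $M$ become questions of convex geometry once $M$ is replaced by its polytope $Q(M)$, whose vertices record the bases. Subdivisions of $Q(M)$ into the polytopes of other matroids occur in the work of Kapranov \cite{Kap} and Lafforgue \cite{Laf} on Grassmannians and of Speyer \cite{Speyer} on tropical linear spaces. A basic tool for studying them is a supply of \emph{valuations}, the functions that obey inclusion-exclusion over the pieces.

Speyer \cite{Speyer} showed that the Tutte polynomial is a valuation. Ardila, Fink and Rinc\'on \cite{AFR} proved that the same is already true of the data behind its two standard expansions. For a matroid $M$ on $[n]=\{1,\ldots,n\}$, these data are the formal sums
\[
f_1(M)=\sum_{S\subseteq[n]}(S,r_M(S)), \qquad
f_2(M)=\sum_{B\text{ basis of }M}(B,E(B),I(B)),
\]
where $r_M$ is the rank function and $E(B)$, $I(B)$ are the externally and internally active sets of $B$. We give a new proof of their result \cite[Theorems 5.1 and 5.4]{AFR}, in the following form.

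\medskip
\noindent\textbf{Theorems \ref{th:ranks} and \ref{th:activities}.}
\emph{Every integer linear relation among the indicator functions of matroid polytopes is also satisfied by $f_1$ and by $f_2$. In particular, $f_1$ and $f_2$ are valuations for every matroid polytope subdivision.}
\medskip

The proof rests on one principle: the maximum of an affine function over a polytope, regarded as a formal symbol, is a valuation. This is classical, and we prove it by Hadwiger's sweeping hyperplane \cite{Hadwiger}. Ranks are visibly such maxima. Our main point is that activities are detected by maxima too. A single affine function, with coefficients $\pm2^i$, tests whether $B$ is a basis for which all elements of a prescribed set are active. This is a polyhedral reading of a construction of Dawson \cite{Dawson}. The argument uses no topology, and nothing about the edges or tangent cones of $Q(M)$.

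Section \ref{sec:prelim} fixes notation. Section \ref{sec:valuations} passes from subdivisions to linear relations, Section \ref{sec:family} proves the principle above, and Section \ref{sec:theorems} deduces the two theorems. Section \ref{sec:related} compares the argument with earlier ones.

\section{\textsf{Preliminaries on matroids and their polytopes.}}\label{sec:prelim}

We write $\sd$ for symmetric difference. Our reference for matroids is \cite{Oxley}.

\begin{definition}
A \emph{matroid} $M$ on $[n]$ is a nonempty family of subsets of $[n]$, its \emph{bases}, such that for any bases $B,C$ and any $i\in B-C$, the set $B\sd\{i,j\}$ is a basis for some $j\in C-B$.
\end{definition}

Subsets of bases are called \emph{independent}. We use the textbook fact that the maximal independent subsets of $S\subseteq[n]$ share a common size, the \emph{rank} $r_M(S)$. Thus $r_M(S)$ is the largest value of $|B\cap S|$ over the bases $B$. We also need the familiar two-sided form of the exchange axiom.

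\begin{lemma}\label{lem:exchange}
If $B,C$ are bases and $i\in B\sd C$, then $B\sd\{i,j\}$ is a basis for some $j\in B\sd C$ other than $i$.
\end{lemma}

\begin{proof}
For $i\in B-C$ this is the axiom. For $i\in C-B$, extend the independent set $(B\cap C)\cup\{i\}$ to a maximal independent subset of $B\cup\{i\}$. The result has $|B|$ elements, so it is a basis $B\sd\{i,j\}$ with $j\in B-C$.
\end{proof}

\begin{definition}
Let $e_B\in\{0,1\}^n$ be the indicator vector of $B\subseteq[n]$. The \emph{polytope} of $M$ is $Q(M)=\conv\{e_B : B\text{ a basis of }M\}$. A \emph{matroid subdivision} of $Q=Q(M)$ is a list of matroid polytopes $Q_a=Q(M_a)$, $a\in[m]$, whose union is $Q$, any two of which are disjoint or meet in a common proper face.
\end{definition}

For $A\subseteq[m]$ put $Q_A=\bigcap_{a\in A}Q_a$, with $Q_\emptyset=Q$. Faces of matroid polytopes are matroid polytopes \cite{GGMS}, so each nonempty $Q_A$ is the polytope of a matroid $M_A$. This fact is needed only to state the next definition.

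\section{\textsf{Valuations and linear relations.}}\label{sec:valuations}

Let $f$ be a function from the matroids on $[n]$ to an abelian group, and let $\one_P:\R^n\to\{0,1\}$ denote the indicator function of a set $P$.

\begin{definition}
The function $f$ is a \emph{valuation} if every matroid subdivision satisfies
\[
\sum_{A\subseteq[m]\,:\,Q_A\neq\emptyset}(-1)^{|A|}f(M_A)=0 .
\]
It is a \emph{strong valuation} if, for all matroids $M_1,\ldots,M_s$ on $[n]$ and integers $c_1,\ldots,c_s$,
\[
\sum_j c_j\one_{Q(M_j)}=0 \quad\Longrightarrow\quad \sum_j c_jf(M_j)=0 .
\]
\end{definition}

The first notion is that of \cite{AFR}, where the empty intersections are kept and given the value $0$. The second is taken from \cite{DF}, as is the following easy implication.

\begin{proposition}\label{prop:strong}
Every strong valuation is a valuation.
\end{proposition}

\begin{proof}
The $Q_a$ are contained in $Q$ and cover it, so
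\[
\sum_{A\subseteq[m]}(-1)^{|A|}\one_{Q_A}=\one_Q\prod_{a=1}^m(1-\one_{Q_a})=0.\qedhere
\]
\end{proof}

\section{\textsf{A family of valuations from linear optimization.}}\label{sec:family}

All the geometry we need is in the next statement, which concerns arbitrary convex polytopes.

\begin{theorem}\label{th:max}
Let $P_1,\ldots,P_s\subseteq\R^n$ be nonempty polytopes and $c_1,\ldots,c_s$ integers with $\sum_j c_j\one_{P_j}=0$. For every affine function $\ell:\R^n\to\R$ and every $t\in\R$,
\begin{equation}\label{eq:max}
\sum_{j\,:\,\max_{P_j}\ell\,=\,t}c_j=0 .
\end{equation}
In particular, taking $\ell=0$ and $t=0$, we have $\sum_j c_j=0$.
\end{theorem}

\begin{proof}
We induct on the dimension $d$ of an affine subspace $V$ containing all the $P_j$. If $d=0$, then every $P_j$ is the same point, and the claim is immediate.

Let $d>0$, and suppose first that $\ell$ is not constant on $V$. Write $\ell(P_j)=[a_j,b_j]$. For any $u\in\R$, the hyperplane $H=\{x\in V:\ell(x)=u\}$ has dimension $d-1$, and $\sum_j c_j\one_{P_j\cap H}=0$. By induction, the coefficients of the nonempty slices $P_j\cap H$ sum to zero:
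\[
\sum_{j\,:\,a_j\le u\le b_j}c_j=0 .
\]
Use this with $u=t$, and again with $u>t$ so close to $t$ that no $a_j$ or $b_j$ lies in $(t,u]$. The first sum runs over the $j$ with $a_j\le t\le b_j$, and the second over those with $a_j\le t<b_j$. Their difference is \eqref{eq:max}.

Summing \eqref{eq:max} over all $t$, for any one $\ell$ that is not constant on $V$, gives $\sum_j c_j=0$. This settles the remaining case, in which $\ell$ is constant on $V$.
\end{proof}

\section{\textsf{Ranks and activities are read off from maxima.}}\label{sec:theorems}

We regard $f_1$ and $f_2$ as taking values in the free abelian groups on the pairs $(S,t)$ and on the triples $(B,E,I)$, respectively. By Proposition \ref{prop:strong}, it is enough to show that they are strong valuations.

\subsection{\textsf{Subset ranks.}}

\begin{theorem}\label{th:ranks}
The function $f_1(M)=\sum_{S\subseteq[n]}(S,r_M(S))$ is a strong valuation, and hence a valuation.
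\end{theorem}

\begin{proof}
Suppose $\sum_j c_j\one_{Q(M_j)}=0$. The rank $r_M(S)$ is the maximum of $\ell(x)=\sum_{i\in S}x_i$ on $Q(M)$. So the coefficient of $(S,t)$ in $\sum_j c_jf_1(M_j)$ is the sum \eqref{eq:max} with $P_j=Q(M_j)$, which vanishes.
\end{proof}

\subsection{\textsf{Activities.}}

The usual definitions of internal and external activity can be stated together.

\begin{definition}
An element $i\in[n]$ is \emph{active} for a basis $B$ of $M$ if there is no $j<i$ such that $B\sd\{i,j\}$ is a basis. Write $\Act_M(B)$ for the set of active elements. The \emph{internally} and \emph{externally active} sets are $I(B)=\Act_M(B)\cap B$ and $E(B)=\Act_M(B)-B$.
\end{definition}

\begin{theorem}\label{th:activities}
The function $f_2(M)=\sum_{B\text{ basis of }M}(B,E(B),I(B))$ is a strong valuation, and hence a valuation.
\end{theorem}

The proof needs one lemma. Given $B,D\subseteq[n]$, define
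\[
\ell_{B,D}(x)=\sum_{i\notin B}w_ix_i+\sum_{i\in B}w_i(1-x_i),
\qquad\text{where}\quad
w_i=\begin{cases}\phantom{-}2^i&\text{if }i\in D,\\ -2^i&\text{if }i\notin D.\end{cases}
\]
This affine function does not depend on any matroid.

\begin{lemma}\label{lem:test}
For every matroid $M$ on $[n]$, the maximum of $\ell_{B,D}$ on $Q(M)$ equals $0$ if and only if $B$ is a basis of $M$ and $D\subseteq\Act_M(B)$.
\end{lemma}

\begin{example}
Let $M$ have all $2$-subsets of $[4]$ as bases. Its polytope is subdivided by the matroids $M_1$, which omits the basis $34$, and $M_2$, which omits $12$. The matroid $M_{\{1,2\}}$ omits both. For $B=13$ and $D=\{3\}$ we have $w=(-2,-4,8,-16)$ and
\[
\begin{array}{c|cccccc}
C&12&13&14&23&24&34\\ \hline
\ell_{B,D}(e_C)&4&0&-8&-6&-14&-18
\end{array}
\]
The maximum is $4$ for $M$ and $M_1$, where $3$ is not active for $B$. It is $0$ for $M_2$ and $M_{\{1,2\}}$, where $3$ is active.
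\end{example}

\begin{proof}[Proof of Lemma \ref{lem:test}]
For $C\subseteq[n]$ we have $\ell_{B,D}(e_C)=\sum_{i\in B\sd C}w_i$. Each power of two exceeds the sum of the earlier ones. Hence this value is zero only for $C=B$, and otherwise it is positive exactly when $\max(B\sd C)\in D$. So the maximum on $Q(M)$ is $0$ if and only if $B$ is a basis and no other basis $C$ has $\max(B\sd C)\in D$.

It remains to see that, for a basis $B$, the elements $\max(B\sd C)$ with $C\neq B$ a basis are exactly the inactive ones. If $i$ is inactive, take a basis $C=B\sd\{i,j\}$ with $j<i$. Conversely, if $i=\max(B\sd C)$, then the element $j$ given by Lemma \ref{lem:exchange} is smaller than $i$, so $i$ is inactive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:activities}]
Suppose $\sum_j c_j\one_{Q(M_j)}=0$, and fix $B\subseteq[n]$. For $K\subseteq[n]$, let $\gamma(K)$ be the sum of the $c_j$ for which $B$ is a basis of $M_j$ and $\Act_{M_j}(B)=K$. This is the coefficient of $(B,K-B,K\cap B)$ in $\sum_j c_jf_2(M_j)$, so we must show that $\gamma=0$. By Lemma \ref{lem:test}, equation \eqref{eq:max} with $\ell=\ell_{B,D}$ and $t=0$ reads
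\[
\sum_{K\supseteq D}\gamma(K)=0\qquad\text{for every }D\subseteq[n].
\]
An inclusion-maximal $D$ with $\gamma(D)\neq0$ would violate this equation. Hence $\gamma=0$.
\end{proof}

\section{\textsf{Related work.}}\label{sec:related}

The proof of Ardila, Fink and Rinc\'on \cite{AFR} has three stages. They first rewrite the valuation property as a sum over interior faces, using Rota's crosscut theorem and the M\"obius function of a regular cell complex. They next show that meeting a fixed open or closed convex set is a valuation, by separation and the Euler characteristics of a ball and a sphere. For activities they then build an auxiliary polytope from midpoints of potential edges at $e_B$, and decide when it meets $Q(M)$ by an analysis of the tangent cone \cite[Lemma 5.5]{AFR}. They finish with an inclusion-exclusion over active sets, of which our last step is a version.

Derksen and Fink \cite{DF} proved that valuations and strong valuations coincide, so our formulation is equivalent to the original one; we use only the easy direction. They also gave another proof for ranks, including ranks along a chain of subsets, from the valuativity of halfspace conditions. They note that the latter also follows from the valuativity of polar duality. Ardila and Sanchez \cite{AS} obtain many valuations, among them the Tutte polynomial, from a Hopf monoid of generalized permutahedra. Berget, Eur, Spink and Tseng \cite{BEST} construct valuations from lexicographically first bases, which are the optima of generic linear functions. We know of no proof for activities other than the one in \cite{AFR}.

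Theorem \ref{th:max} is not new. Its proof is Hadwiger's construction of the Euler characteristic \cite{Hadwiger}, as presented in \cite[Chapter 5]{KR}, and the valuative behavior of support functions and faces is well known in convex geometry; see \cite{McMullen}. Theorem \ref{th:ranks} is an immediate consequence, and we claim no novelty for that deduction. The same classical tool could replace the first two stages of \cite{AFR}, but the third would remain. The simplification specific to this paper is the removal of that stage: the auxiliary polytope and the cone analysis are replaced by the sign of a sum of distinct powers of two.

The combinatorics of Lemma \ref{lem:test} goes back to Dawson \cite{Dawson}; see also the account of Las Vergnas \cite{LV}. Dawson assigns to each set $X$ the basis $B$ for which $B\sd X$ is colexicographically smallest, and shows that the fibers of this map are Crapo's intervals $[B-I(B),\,B\cup E(B)]$ from \cite{Crapo}. With $X=B\sd D$ one has
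\[
\ell_{B,D}(e_C)=\sum_{i\in B\sd X}2^i-\sum_{i\in C\sd X}2^i ,
\]
so Lemma \ref{lem:test} expresses Dawson's rule as a linear program over $Q(M)$. To our knowledge, this connection has not previously been used to prove Theorem \ref{th:activities}.

Dawson's construction applies to any nonempty family of sets, and so does our argument. Call $i$ active for a member $B$ of the family if no other member $C$ has $\max(B\sd C)=i$. The first paragraph of the proof of Lemma \ref{lem:test} does not use the exchange axiom. Hence, with this definition, $f_2$ respects all integer linear relations among the indicator functions of arbitrary $0/1$-polytopes.

Finally, the refinement of Theorem \ref{th:ranks} to chains, found in \cite[Proposition 6.1]{AFR} and \cite[Proposition 5.3]{DF}, also comes from a single maximum.

\begin{proposition}
For fixed sets $S_1\subseteq\cdots\subseteq S_k\subseteq[n]$, the function sending $M$ to the formal symbol $(r_M(S_1),\ldots,r_M(S_k))$ is a strong valuation.
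\end{proposition}

\begin{proof}
Extending a maximal independent subset of $S_1$ through $S_2,\ldots,S_k$ and $[n]$ gives a basis $B$ with $|B\cap S_p|=r_M(S_p)$ for all $p$. Therefore the maximum of $\sum_p(n+1)^{p-1}\sum_{i\in S_p}x_i$ on $Q(M)$ is $\sum_p(n+1)^{p-1}r_M(S_p)$. The digits of this number in base $n+1$ are the ranks, so Theorem \ref{th:max} applies.
\end{proof}

\end{document}
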